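\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title{The height bound for diagonal Fano hypersurfaces, a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreasson and Berman conjectured that projective space over the integers has
the largest height among K-semistable arithmetic Fano varieties with
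volume-normalized metrics. They proved this for diagonal hypersurfaces by way
of log Fano hyperplane arrangements and toric log pairs. We give a short proof
of their theorem which uses no log pairs. The volume of an invariant metric is
written exactly as a sum of $n+2$ volumes on $\PP^n$, one for each coordinate
projection, and each term is estimated by the classical Moser--Trudinger
inequality on $\PP^n$. The resulting bound is stronger: even the normalized
height is at most that of projective space.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following arithmetic counterpart of Fujita's bound
\cite{fu} on the degree of a K-semistable Fano variety. It is due to Andreasson
and Berman \cite{ab1}.

\begin{conjecture}\label{conj}
Let $\cX$ be an arithmetic Fano variety of relative dimension $n$ whose
complexification $X$ is K-semistable. Equip $-K_X$ with a volume-normalized
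continuous metric with positive curvature current, and $-K_{\PP^n}$ with the
volume-normalized Fubini--Study metric. Then
\[
(\overline{-\cK_{\cX}})^{n+1}\leq(\overline{-\cK_{\PP^n_\Z}})^{n+1}.
\]
For normal $\cX$, equality occurs exactly when $\cX\simeq\PP^n_\Z$ and the
metric is K\"ahler--Einstein.
\end{conjecture}

Here $\cX$ is a flat projective scheme over $\Z$ with $-\cK_\cX$ relatively
ample. The top arithmetic intersection number on the left is its \emph{height}.
A metric on $-K_X$ is \emph{volume-normalized} when the measure that it defines
on $X$ has total mass one.

\subsection{Main result}

Let $n\geq1$ and $1\leq d\leq n+1$, and let $a_0,\dots,a_{n+1}$ be non-zero
integers. Let $\cX_a\subset\PP^{n+1}_\Z$ be the hypersurface
\[
a_0x_0^d+\dots+a_{n+1}x_{n+1}^d=0.
\]
Its complexification $X_a$ is a Fano manifold of degree
$V:=(-K_{X_a})^n=d(n+2-d)^n$.

\begin{thm}\label{thm:main}
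For every volume-normalized continuous metric on $-K_{X_a}$ with positive
curvature current,
\begin{equation}\label{eq:main}
(\overline{-\cK_{\cX_a}})^{n+1}\leq(\overline{-\cK_{\PP^n_\Z}})^{n+1}
+(1-d)(n+2-d)^n\sum_{i=0}^{n+1}\log|a_i|.
\end{equation}
Equality holds if and only if $d=1$ and the metric is K\"ahler--Einstein. In
particular, Conjecture \ref{conj} is true for diagonal hypersurfaces. When
$d\geq2$ one has the stronger bound
\begin{equation}\label{eq:strong}
\frac{(\overline{-\cK_{\cX_a}})^{n+1}}{(n+1)V}
<\frac{(\overline{-\cK_{\PP^n_\Z}})^{n+1}}{(n+1)^{n+1}}-\frac12\log\frac d2
-\frac{d-1}{d(n+1)}\sum_{i=0}^{n+1}\log|a_i|.
\end{equation}
\end{thm}

Apart from \eqref{eq:strong}, this is the theorem on diagonal hypersurfaces of
Andreasson and Berman \cite[Theorem 1.4]{ab2}.

The proof runs as follows. It is enough to consider metrics $\phi$ that are
invariant under multiplication of the coordinates by $d$-th roots of unity. We
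add to $\phi$ a fixed metric $\psi$ on $\cO(d-1)$, which for the Fermat
hypersurface is $\log\sum|x_i|^{2(d-1)}$. The sum $\phi+\psi$ is a metric on
$\cO(n+1)$, and it descends to a metric on $-K_{\PP^n}$ under each of the $n+2$
coordinate projections. The volumes of these $n+2$ metrics add up to an explicit
multiple of the volume of $\phi$. The known inequality on $\PP^n$ therefore
bounds the normalized height of $\phi+\psi$. Since the normalized height is
superadditive, we may subtract the normalized height of $\psi$, and this
compensates for the number of projections.

\subsection{Relation to earlier work}

The proof in \cite{ab2} passes from $\cX_a$ to the Fermat hypersurface, and from
there to a weighted arrangement of $n+2$ hyperplanes in $\PP^n$. It then uses
Fujita's description of the K-semistable arrangements, convexity of the
canonical height in the weights, and a formula for the canonical height of toric
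log pairs. None of these steps is needed here. For the Fermat hypersurface that
route gives the non-strict form of \eqref{eq:strong} with the non-negative term
$\frac12\log((n+1)^n/V)$ in place of $-\frac12\log(d/2)$. The results of
\cite{ab2} on log pairs have an interest of their own and are not reproved in
this note.

The idea of descending invariant metrics along several Galois covers, applying
the Moser--Trudinger inequality on the quotients and summing is due to Arezzo,
Ghigi and Pirola \cite[Theorems 2.2 and 2.3]{agp}, who were inspired by Tian's
treatment of Fermat hypersurfaces \cite[pp.~85--87]{ti}. They descend a multiple
of $\phi$ and obtain the existence of a K\"ahler--Einstein metric from estimates
with unspecified constants. What we add is the choice of $\phi+\psi$ instead of
a multiple of $\phi$. Together with superadditivity, it makes all constants
explicit.

Besides standard properties of heights, we use the classical variational
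principle and uniqueness theorem for K\"ahler--Einstein metrics
(Theorem \ref{thm:KE}), and Tian's theorem that Fermat hypersurfaces carry such
metrics. The latter serves only to reduce to invariant metrics and contributes
no estimate; see also Remark \ref{rem:existence}.

\section{General setup}

In this section $\cX$ is either $\PP^n_\Z$ or a hypersurface
$\{s=0\}\subset\PP^{n+1}_\Z$ of degree $d\leq n+1$ whose complexification $X$ is
non-singular.

\subsection{Metrics and measures}

All metrics are continuous. A metric on $\cO(l)\to X$ is identified with a
function $\phi$ on the punctured affine cone over $X$ such that
$\phi(\lambda x)=\phi(x)+l\log|\lambda|^2$. A homogeneous polynomial $p$ of
degree $l$ then has the norm $\|p\|^2_\phi=|p|^2e^{-\phi}$. The metric is called
\emph{psh} if this function is plurisubharmonic, that is, if the curvature
current $dd^c\phi=\frac{i}{2\pi}\partial\bar\partial\phi$ is positive. The
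Fubini--Study metric on $\cO(1)\to\PP^n$ is $\phi_\FS=\log\sum_{i=0}^n|z_i|^2$.

Write $\lambda_n$ for Lebesgue measure on $\C^n$. A metric $\theta$ on
$-K_{\PP^n}=\cO(n+1)$ defines the measure
\begin{equation}\label{eq:muP}
\mu_\theta=e^{-\theta}\,d\lambda_n(z_1,\dots,z_n)
\qquad\text{in the chart }z_0=1.
\end{equation}
For a hypersurface, adjunction gives $-\cK_\cX\simeq\cO(n+2-d)$ over $\Z$. Under
this isomorphism a metric $\phi$ on $\cO(n+2-d)\to X$ defines the measure
\begin{equation}\label{eq:muX}
\mu_\phi=\frac{e^{-\phi}}{|\partial s/\partial x_{n+1}|^2}\,
d\lambda_n(x_1,\dots,x_n)\qquad\text{in the chart }x_0=1,
\end{equation}
at the points where the denominator does not vanish.

\subsection{Heights}

For a psh metric $\phi$ on $L=\cO(l)\to X$, with $l\geq1$, we write
\[
h_\cX(\phi):=(\cO(l),\phi)^{n+1}\cdot\cX,\qquad
\hat h_\cX(\phi):=\frac{h_\cX(\phi)}{(n+1)L^n}
\]
for the height and the normalized height. Thus
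$\hat h_\cX(m\phi)=m\hat h_\cX(\phi)$. We need two standard formulas; see
\cite{bgs}, and \cite{ct} for continuous metrics. Invariance of the metrics
under complex conjugation plays no role in them and is not assumed.

The first is the induction formula. Let $\cZ\subset\cX$ be a closed subscheme of
pure dimension $r+1$, possibly with vertical components, and let $p$ be an
integral section of $\cO(l)$ which is not a zero divisor on $\cZ$. Then the
heights of the associated cycles satisfy
\begin{equation}\label{eq:induction}
h_\cZ(\phi)=h_{\cZ\cap\{p=0\}}(\phi)
-\int_{\cZ(\C)}\log\|p\|_\phi\,(dd^c\phi)^r.
\end{equation}
The height of a zero-dimensional scheme $\operatorname{Spec}R$ is $\log\#R$.

The second is the change of metric formula
\begin{equation}\label{eq:change}
2\hat h_\cX(\phi)-2\hat h_\cX(\phi_0)=\frac{1}{(n+1)L^n}\sum_{j=0}^n
\int_X(\phi-\phi_0)\,(dd^c\phi)^j\wedge(dd^c\phi_0)^{n-j}.
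\end{equation}
Its right hand side is the Aubin--Mabuchi energy, which is non-decreasing and
concave on psh metrics \cite[Section 2.1]{bbgz}. Hence $\hat h_\cX$ is
non-decreasing and concave. If $\phi$ and $\psi$ are psh metrics on $\cO(k)$ and
$\cO(l)$, then $(\phi+\psi)/(k+l)$ is a convex combination of $\phi/k$ and
$\psi/l$. Concavity and homogeneity thus give
\begin{equation}\label{eq:super}
\hat h_\cX(\phi+\psi)\geq\hat h_\cX(\phi)+\hat h_\cX(\psi).
\end{equation}

As an example, we recall the Fubini--Study height. Put
$H_r=1+\frac12+\dots+\frac1r$. For $r\geq1$,
\[
-\int_{\PP^r}\log\|z_0\|^2_{\phi_\FS}\,(dd^c\phi_\FS)^r
=-\int_0^1r(1-t)^{r-1}\log t\,dt=H_r.
\]
Hence \eqref{eq:induction} yields
\begin{equation}\label{eq:FS}
2\hat h_{\PP^n_\Z}(\phi_\FS)=\frac1{n+1}\sum_{r=1}^nH_r
=\sum_{r=2}^{n+1}\frac1r>\int_2^{n+2}\frac{dt}{t}=\log\frac{n+2}2.
\end{equation}

\subsection{K\"ahler--Einstein metrics and the maximal height}

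For a psh metric $\phi$ on $-K_X$ set
\[
\cF_\cX(\phi):=2\hat h_\cX(\phi)+\log\int_X\mu_\phi.
\]
This functional does not change when a constant is added to $\phi$, and it
equals $2\hat h_\cX(\phi)$ when $\phi$ is volume-normalized. By
\eqref{eq:change}, $-\cF_\cX$ is the Ding functional up to an additive constant;
this arithmetic form of it comes from \cite{ab1}. The metric $\phi$ is
\emph{K\"ahler--Einstein} if $(dd^c\phi)^n$ is a constant multiple of $\mu_\phi$.

The following facts go back to Ding--Tian and to Bando--Mabuchi \cite{bm}. For
continuous metrics, see \cite[Theorem D]{bbgz} and \cite[Theorem 5.1]{bbegz}.

\begin{thm}\label{thm:KE}
A psh metric on $-K_X$ maximizes $\cF_\cX$ if and only if it is
K\"ahler--Einstein. The curvature forms of two such metrics differ by an element
of the identity component of $\operatorname{Aut}(X)$.
\end{thm}

On $\PP^n$ the metric $(n+1)\phi_\FS$ is K\"ahler--Einstein, and its measure has
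mass $\pi^n/n!$. So every psh metric $\theta$ on $\cO(n+1)\to\PP^n$ satisfies
the sharp Moser--Trudinger inequality
\begin{equation}\label{eq:MT}
2\hat h_{\PP^n_\Z}(\theta)+\log\int_{\PP^n}\mu_\theta\leq c_n,\qquad
c_n:=\frac{2(\overline{-\cK_{\PP^n_\Z}})^{n+1}}{(n+1)^{n+1}}
=\sum_{r=1}^n\Big(H_r+\log\frac\pi r\Big).
\end{equation}
Note that $c_n>0$, because $H_r>\log r$.

\section{Diagonal hypersurfaces}

From now on $\cX=\cX_a$ and $k=n+2-d$. Put
\[
b_i:=|a_i|^{1/d},\qquad B:=\prod_{i=0}^{n+1}b_i,\qquad y_i:=b_ix_i.
\]
For $0\leq j\leq n+1$ and $m\geq1$ consider the map
\[
f_{j,m}(x):=(y_i^m)_{i\neq j}.
\]
Since $a_j\neq0$, it sends the punctured cone over $X$ to
$\C^{n+1}\setminus\{0\}$. It induces a finite map $X\to\PP^n$, and it pulls back
metrics on $\cO(l)$ to metrics on $\cO(lm)$. We begin with its effect on
heights.

\begin{lem}\label{lem:height}
If $\theta$ is a psh metric on $\cO(l)\to\PP^n$, then
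\[
\hat h_\cX(f_{j,m}^*\theta)=\hat h_{\PP^n_\Z}(\theta)+\frac{lm}{n+1}\log B.
\]
\end{lem}

\begin{proof}
By symmetry and homogeneity we may take $j=n+1$ and $l=1$. Write $f=f_{n+1,m}$
and $\chi=m^{-1}f^*\theta$, a metric on $\cO(1)$. Apply \eqref{eq:induction}
successively with the sections $x_0,\dots,x_n$. This produces the schemes
$\cZ_i=\cX\cap\{x_0=\dots=x_{i-1}=0\}$. The section $x_i$ is not a zero divisor
on $\cZ_i$, since it does not divide $\sum_{r\geq i}a_rx_r^d$. The last scheme
is $\cZ_{n+1}=\operatorname{Spec}\Z/a_{n+1}\Z$, of height $\log|a_{n+1}|$.

For $i\leq n$ the map $f$ sends $Z_i=\cZ_i(\C)$ onto
$\Lambda_i=\{z_0=\dots=z_{i-1}=0\}\subset\PP^n$ with degree $d\,m^{n-i}$. It
therefore pushes the measure $(dd^c\chi)^{n-i}$ on $Z_i$ forward to $d$ times
the probability measure $(dd^c\theta)^{n-i}$ on $\Lambda_i$. Since
$\log\|x_i\|_\chi=m^{-1}f^*\log\|z_i\|_\theta-\log b_i$, we get
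\[
-\int_{Z_i}\log\|x_i\|_\chi\,(dd^c\chi)^{n-i}
=\log|a_i|-\frac dm\int_{\Lambda_i}\log\|z_i\|_\theta\,(dd^c\theta)^{n-i}.
\]
Summing over $i$, and using \eqref{eq:induction} on $\PP^n_\Z$ with the sections
$z_0,\dots,z_n$, gives
\[
h_\cX(\chi)=\sum_{i=0}^{n+1}\log|a_i|+\frac dm\,h_{\PP^n_\Z}(\theta).
\]
It remains to multiply by $m/((n+1)d)$.
\end{proof}

\subsection{Reduction to invariant metrics}

Let $G\simeq(\Z/d\Z)^{n+2}$ be the group that multiplies the coordinates by
$d$-th roots of unity. It acts on the cone over $X$, and hence on metrics.

\begin{lem}\label{lem:invariant}
If $d\geq2$, then $\cF_\cX$ attains its maximum at a $G$-invariant psh metric.
\end{lem}

\begin{proof}
By Theorem \ref{thm:KE} we need a $G$-invariant K\"ahler--Einstein metric. If
$d=2$, take $n\log\sum|y_i|^2$. It is K\"ahler--Einstein because, in the
coordinates $\sqrt{a_i}\,x_i$, it is invariant under $SO(n+2,\mathbb R)$, which
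acts transitively on $X$.

Let $d\geq3$. Over $\C$ the manifold $X$ is isomorphic to the Fermat
hypersurface of degree $d\leq n+1$, so it has a K\"ahler--Einstein metric $\phi$
by Tian's theorem \cite[pp.~85--87]{ti} (see also \cite{agp}). A non-singular
Fano hypersurface of degree at least three has a finite automorphism group
\cite{mm}, so the form $dd^c\phi$ is unique. Thus $g^*\phi-\phi$ is a constant
for each $g\in G$, and this constant vanishes because $g$ has finite order.
\end{proof}

\subsection{Reduction to projective space}

Write $f_j:=f_{j,1}$ for the coordinate projections, which have degree $d$.
Define a $G$-invariant psh metric on $\cO(d-1)\to X$, and functions on $X$, by
\[
\psi:=\log\sum_{i=0}^{n+1}|y_i|^{2(d-1)},\qquad
\rho_j:=|y_j|^{2(d-1)}e^{-\psi}.
\]
Then $\sum_j\rho_j=1$. Moreover, every metric $\theta$ on $\cO(n+1)\to\PP^n$
satisfies
\begin{equation}\label{eq:pullback}
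f_j^*\mu_\theta=d^2B^2\,\rho_j\,\mu_{f_j^*\theta-\psi}.
\end{equation}
To check this, take $j=n+1$ and work in the chart $x_0=1$. Substituting
$z_i=b_ix_i/b_0$ in \eqref{eq:muP} and using the homogeneity of $\theta$ gives
\[
f_j^*\mu_\theta=(b_0\cdots b_n)^2e^{-f_j^*\theta}\,d\lambda_n(x_1,\dots,x_n).
\]
For $s=\sum a_ix_i^d$ we have
$|\partial s/\partial x_j|^2=d^2b_j^2|y_j|^{2(d-1)}$, so \eqref{eq:pullback}
follows from \eqref{eq:muX}.

\begin{prop}\label{prop:key}
Every $G$-invariant psh metric $\Phi$ on $\cO(n+1)\to X$ satisfies
\[
2\hat h_\cX(\Phi)+\log\int_X\mu_{\Phi-\psi}\leq c_n+\log\frac{n+2}d.
\]
\end{prop}

\begin{proof}
The map $f_j$ identifies $\C^{n+1}\setminus\{0\}$ with the quotient of the
punctured cone over $X$ by the $j$-th factor of $G$. Hence $\Phi=f_j^*\theta_j$
for a continuous metric $\theta_j$ on $\cO(n+1)\to\PP^n$. This metric is psh off
the branch divisor and so, being continuous, it is psh everywhere. By
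\eqref{eq:MT} and Lemma \ref{lem:height},
\[
\int_{\PP^n}\mu_{\theta_j}\leq e^{c_n-2\hat h_{\PP^n_\Z}(\theta_j)}
=B^2e^{c_n-2\hat h_\cX(\Phi)}.
\]
Now sum \eqref{eq:pullback} over $j$ and integrate. Since $\sum_j\rho_j=1$ and
$f_j$ has degree $d$,
\[
\int_X\mu_{\Phi-\psi}=\frac1{d\,B^2}\sum_{j=0}^{n+1}\int_{\PP^n}\mu_{\theta_j}
\leq\frac{n+2}d\,e^{c_n-2\hat h_\cX(\Phi)}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

Suppose first that $d\geq2$, and let $\phi$ be a $G$-invariant maximizer of
$\cF_\cX$, as in Lemma \ref{lem:invariant}. Proposition \ref{prop:key} with
$\Phi=\phi+\psi$, combined with \eqref{eq:super}, gives
\[
\cF_\cX(\phi)\leq c_n+\log\frac{n+2}d-2\hat h_\cX(\psi).
\]
Dropping the last term of the sum that defines $\psi$ shows that
$\psi\geq f_{n+1,d-1}^*\phi_\FS$. By monotonicity, Lemma \ref{lem:height} and
\eqref{eq:FS},
\[
2\hat h_\cX(\psi)>\log\frac{n+2}2+\frac{2(d-1)}{n+1}\log B.
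\]
Consequently
\[
\max\cF_\cX<c_n-\log\frac d2-\frac{2(d-1)}{n+1}\log B,
\]
which proves \eqref{eq:strong} for all volume-normalized psh metrics.

Since $k\leq n$, Bernoulli's inequality gives
\[
\Big(\frac{n+1}k\Big)^n=\Big(1+\frac{d-1}k\Big)^n\geq1+\frac{n(d-1)}k\geq d,
\]
that is, $V\leq(n+1)^n$. Multiply \eqref{eq:strong} by $(n+1)V$. As $c_n>0$,
$\log(d/2)\geq0$ and $V/d=k^n$, we obtain \eqref{eq:main} with strict
inequality.

Suppose now that $d=1$. Then $f_0:X\to\PP^n$ is an isomorphism, and
\eqref{eq:pullback} reads $f_0^*\mu_\theta=B^2\mu_{f_0^*\theta}$. Together with
Lemma \ref{lem:height}, this gives
$\cF_\cX(f_0^*\theta)=\cF_{\PP^n_\Z}(\theta)$. So \eqref{eq:main} is just
\eqref{eq:MT}. By Theorem \ref{thm:KE}, equality holds precisely for the
K\"ahler--Einstein metrics, that is, for the Fubini--Study metric up to an
automorphism of $\PP^n_\C$.

Finally, the last term in \eqref{eq:main} is non-positive, so the inequality in
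Conjecture \ref{conj} follows, and it is strict for $d\geq2$. If $d=1$ and $\cX$
is flat over $\Z$, then the $a_i$ have no common factor, and a change of
coordinates in $GL(n+2,\Z)$ gives $\cX\simeq\PP^n_\Z$. This settles the equality
case of the conjecture as well. \qed

\begin{rem}\label{rem:existence}
Proposition \ref{prop:key} does not depend on Lemma \ref{lem:invariant}, and the
existence theorem quoted in that lemma can be recovered from it, by the argument
of \cite{agp}. Let $d\geq2$ and $\beta=(d-1)/k>0$. Fix a smooth, $G$-invariant,
volume-normalized metric $\phi_0$ on $-K_X$ with strictly positive curvature,
and let $\phi=\phi_0+u$ be any other such metric. The proposition with
$\Phi=(1+\beta)\phi$ gives
\[
-\cF_\cX(\phi)\geq\frac1{1+\beta}\log\int_Xe^{-(1+\beta)u}(dd^c\phi_0)^n-C,
\]
with $C$ independent of $u$. On any Fano manifold with an action of a finite
group, such an estimate for the invariant metrics implies that a
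K\"ahler--Einstein metric exists \cite[Corollary 2.1]{agp}.
\end{rem}

\end{document}
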